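# Positroids and alcoved polytopes: graph rigidity, the Gorenstein property and γ-positivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedetti, Knauer and Valencia-Porras proved that a connected matroid has the graph of an order polytope if and only if it is a snake. They also classified the Gorenstein lattice path matroids and deduced that their $h^*$-vectors are unimodal. We strengthen all three statements. A connected matroid has the graph of an arbitrary alcoved polytope if and only if it is isomorphic to a positroid, and every such graph isomorphism is affine. We classify the Gorenstein positroids, answering their question. Finally, the $h^*$-polynomial of every Gorenstein alcoved polytope is γ-positive.

## 1. Introduction

Write $e_X=\sum_{i\in X}e_i$ and $x(X)=\sum_{i\in X}x_i$. The base polytope of a matroid $M$ is $P_M=\operatorname{conv}\{e_B: B\text{ a basis}\}$. Its graph is the *basis graph* of $M$.

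For a finite set $V$, let $\mathbb T^V=\mathbb R^V/\mathbb Re_V$, with lattice $\mathbb Z^V/\mathbb Ze_V$. An *alcoved polytope* is a polytope in $\mathbb T^V$ defined by inequalities $y_i-y_j\le c_{ij}$ with real $c_{ij}$. Order polytopes and marked order polytopes are examples.

For distinct $a,b\in\mathbb Z/n$, let $(a,b]=\{a+1,\dots,b\}\subset[n]$ be the cyclic interval. A matroid of rank $k$ on $[n]$ is a *positroid* if and only if $P_M$ is defined by $x([n])=k$ and upper bounds on sums $x((a,b])$ [ARW, Proposition 5.6; LP2, Theorem 2.1]. Equivalently, $P_M$ is alcoved in the particular coordinates

$$y_a-y_0=x_1+\dots+x_a\qquad(0\le a<n).\tag{1}$$

A lattice polytope $P$ is *$\delta$-Gorenstein* if $\delta P$ contains a lattice point at lattice distance one from every facet. If $\dim P=n-1$, its $h^*$-polynomial is defined by

$$\sum_{t\ge0}\#\{\text{lattice points of }tP\}\,q^t=\frac{h^*_P(q)}{(1-q)^n}.$$

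In the Gorenstein case, $h^*_P(q)=\sum_j\gamma_jq^j(1+q)^{n-\delta-2j}$. It is *γ-positive* if all $\gamma_j\ge0$, which implies unimodality.

### Previous results

**Order polytopes.** A *snake* is a connected lattice path matroid whose diagram has no $2\times2$ square. Snake polytopes are affinely equivalent to order polytopes of fences [KMR, Theorem 4.7]. Conversely, a connected matroid whose basis graph is the graph of an order polytope is a snake [BKV, Theorem 1.1].

**Gorenstein matroids.** Lasoń and Michałek [LM] classified Gorenstein matroids in terms of set families. Theorem 1.2 of [BKV] gives a concrete description for lattice path matroids, and Question 1 there asks for the extension to positroids.

**$h^*$-polynomials.** Gorenstein alcoved polytopes have unimodal $h^*$-vectors by Bruns and Römer [BR]. Ferroni and Higashitani [FH] conjectured γ-positivity for all Gorenstein polytopes with a flag regular unimodular triangulation, a class that includes the alcoved ones. See [OT] for recent work on this conjecture. Brändén [Br] proved γ-positivity for Gorenstein order polytopes. Cao and Fu [CF] proved real-rootedness for wheels and whirls, but real-rootedness fails for matroids in general [Fu].

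### New results

**Theorem A.** *Let $M$ be a connected matroid on $n\ge2$ elements. The basis graph of $M$ is isomorphic to the graph of an alcoved polytope $Q$ if and only if $M$ is isomorphic to a positroid. Every such graph isomorphism extends to an affine isomorphism $P_M\to Q$.*

Nothing is assumed about the dimension, the face lattice or the integrality of $Q$. Theorem A contains [BKV, Theorem 1.1], in the following stronger form.

**Corollary A′.** *A connected matroid on $n\ge2$ elements has the graph of a marked order polytope, with arbitrary real marks, if and only if it is isomorphic to a snake.*

Now place $\mathbb Z/n$ in order on a circle and draw arcs as directed chords. Two arcs *cross* if they have four distinct, interleaved endpoints. For $\delta\ge2$, a **$\delta$-diagram** is a set $D$ of arcs satisfying the following conditions.

- **(D1)** There is a labelling $\lambda:\mathbb Z/n\to\mathbb Z/\delta$ with $\lambda(b)=\lambda(a)+1$ for each arc $a\to b$.
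- **(D2)** If arcs $a\to b$ and $c\to d$ cross, then $a\to d$ and $c\to b$ are arcs.
- **(D3)** Any two consecutive points of the circle lie on a common directed cycle of length $\delta$.

Let $\operatorname{dist}$ denote directed distance in $D$.

**Theorem B.** *For $n\ge2$, the connected $\delta$-Gorenstein positroids on $[n]$ are in bijection with the $\delta$-diagrams on $\mathbb Z/n$, and there are none with $\delta=1$. Given $D$, put $z_i=\operatorname{dist}(i,i-1)$. The bases of the corresponding positroid are the sets $B$ with*

$$|B|=\frac{z([n])}{\delta},\qquad |B\cap(a,b]|\le\frac{z((a,b])+1}{\delta}\quad\text{for all arcs }a\to b.$$

*The arcs correspond bijectively to the facets of its base polytope.*

**Theorem C.** *The $h^*$-polynomial of every Gorenstein lattice alcoved polytope is γ-positive.*

This proves the Ferroni–Higashitani conjecture for alcoved polytopes and extends Brändén's theorem on order polytopes. It upgrades unimodality to γ-positivity for all Gorenstein positroids, including the matroids of [BKV, Theorem 1.2] and the uniform matroids $U_{k,2k}$. The proof gives an explicit formula, (4) below.

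## 2. Preliminaries

### Matroids

We use the following standard facts [Ma, Ox, Sch].

- **(M1)** Bases $A,B$ are adjacent if and only if $e_A-e_B=e_\alpha-e_\beta$ for some $\alpha\ne\beta$. Induced 4-cycles of the basis graph are parallelograms.
- **(M2)** If $A,B$ are at distance two, there are two or three unordered pairs of bases whose indicator vectors sum to $e_A+e_B$, counting $\{A,B\}$. In particular, $A$ and $B$ have at least two common neighbours.
- **(M3)** Let $H_B$ be the bipartite graph joining $\alpha\in B$ to $\beta\notin B$ when $B-\alpha+\beta$ is a basis. If the subgraph induced on a set $S$ has a unique perfect matching, then $B\triangle S$ is a basis.
- **(M4)** If $M$ is connected, then each $H_B$ is connected, and every $e_\alpha-e_\beta$ is an edge vector of $P_M$.

The next lemma is closely related to the fact that a matroid subdivision is determined by its 3-skeleton [OPS]. We give a direct proof.

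**Lemma 1.** *Let $f$ be a vector-valued function on the bases of $M$. Suppose $f(A)+f(B)=f(A')+f(B')$ whenever $A,B$ are at distance two and $e_A+e_B=e_{A'}+e_{B'}$. Then $f(B)$ is an affine function of $e_B$.*

*Proof.* Give the edge $\alpha\beta$ of $H_B$ the weight $\omega_B(\alpha,\beta)=f(B-\alpha+\beta)-f(B)$ when traversed from $\alpha$ to $\beta$, and the opposite weight in reverse. We claim that every cycle has total weight zero.

Otherwise choose, over all $B$, a shortest cycle $\alpha_1\beta_1\cdots\alpha_m\beta_m$ of nonzero weight. It is chordless, and $m\ge3$ by the hypothesis. Put $B'=B-\alpha_1+\beta_1$.

For each edge $\alpha\beta$ of the path $\alpha_2\beta_2\cdots\alpha_m\beta_m$, the set $\{\alpha_1,\beta_1,\alpha,\beta\}$ has a unique perfect matching in $H_B$. So $\alpha\beta$ is an edge of $H_{B'}$, and it has the same weight there by the hypothesis. The set $\{\alpha_1,\alpha_2,\beta_1,\beta_m\}$ also has a unique perfect matching. So $\alpha_2\beta_m$ is an edge of $H_{B'}$, and the hypothesis gives

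$$\omega_{B'}(\alpha_2,\beta_m)=\omega_B(\alpha_2,\beta_1)-\omega_B(\alpha_1,\beta_1)+\omega_B(\alpha_1,\beta_m).$$

Thus $H_{B'}$ has a shorter cycle of the same weight, which proves the claim.

Fix $B$. By the claim, $\omega_B(\alpha,\beta)=g_\beta-g_\alpha$ for suitable vectors $g_\alpha$. Subtracting an affine function, we may assume that $f$ vanishes on $B$ and its neighbours.

Let $A$ be at distance $s\ge2$ from $B$. Two exchanges towards $B$ give a basis $A'$ at distance $s-2$ from $B$. By (M2), $e_A+e_{A'}$ is the sum of the indicator vectors of two bases at distance $s-1$ from $B$. Induction on $s$ gives $f(A)=0$. ∎

### Alcoved polytopes

For an alcoved polytope $Q$ we use all the inequalities $y_i-y_j\le c_{ij}$, with $c_{ij}=\max_Q(y_i-y_j)$. For nonempty $S\subseteq Q$, the *tight graph* $G(S)$ on $V$ joins $i$ and $j$ if one of the two inequalities involving this pair is tight on all of $S$.

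The smallest face containing $S$ is parallel to the span of the vectors $e_C$, where $C$ runs over the components of $G(S)$. This has three consequences.

- A point is a vertex if and only if its tight graph is connected.
- Every edge is parallel to some $e_X$, and its tight graph has components $X$ and $V\setminus X$.
- After translation and contraction of components, every face becomes a full-dimensional alcoved polytope. For lattice polytopes this identification preserves the lattice.

We use the norm $\|y\|=\max_i y_i-\min_i y_i$. The lattice vectors of norm one are the $e_X$ with $\emptyset\ne X\subsetneq V$.

**Lemma 2.** *Let $F\subset\mathbb T^V$ be a full-dimensional lattice alcoved polytope, and let $\psi$ be a vector-valued function on its lattice points. Suppose that*

$$\psi(p)+\psi(p+e_i+e_j)=\psi(p+e_i)+\psi(p+e_j)\tag{2}$$

*whenever $i\ne j$ and the four points are lattice points of $F$. Then $\psi$ is affine.*

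*Proof.* Let $L\subset\mathbb Z^V$ be the set of lifts of the lattice points of $F$. It is closed under coordinatewise minimum and maximum.

Any $p\le p'$ in $L$ are joined within $L$ by a chain of steps $+e_i$. To see this, let $X=\{i:p_i<p'_i\}$ be nonempty. Draw an arrow $i\to j$ when $y_i-y_j\le c_{ij}$ is tight at $p$. This digraph is acyclic because $F$ is full-dimensional, and no arrow leaves $X$. Hence $X$ contains a sink $i$, and $p+e_i\in L$.

Next, $\Delta_i(p)=\psi(p+e_i)-\psi(p)$ is constant on $L_i=\{p\in L:p+e_i\in L\}$. Given $p,p'\in L_i$, add a multiple of $e_V$ to $p'$ so that $p_i=p'_i$. Comparing both with $\min(p,p')\in L_i$, we may assume $p\le p'$. Each point $s$ of a chain from $p$ to $p'$ lies in $L_i$, since $s+e_i=\max(s,p+e_i)$. Now (2) gives $\Delta_i(p)=\Delta_i(p')$.

It follows that $\psi(p')-\psi(p)=\sum_i(p'_i-p_i)\Delta_i$ for all $p,p'\in L$. Taking $p'=p+e_V$ gives $\sum_i\Delta_i=0$, so this affine map descends to $\mathbb T^V$. ∎

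**Lemma 3.** *If $u,v$ are distinct nonadjacent vertices of a lattice alcoved polytope $Q$, then $u+v=u'+v'$ for lattice points $u',v'\in Q$ with $\{u',v'\}\ne\{u,v\}$.*

*Proof.* We take $u'=u+e_X$ and $v'=v-e_X$ for a suitable $X$.

If $\|v-u\|\ge2$, let $X$ be the set where $v-u$ is largest. At $u'$ and $v'$, each difference $y_i-y_j$ lies between its values at $u$ and $v$.

Otherwise $v-u=e_Y$. The graph $G(\{u,v\})$ has at least three components and no edge leaving $Y$. Interchanging $u$ and $v$ if necessary, it has a component $X\subsetneq Y$. Inequalities between $X$ and $Y\setminus X$ have the same slack at $u$ and $v$, and this slack is at least one. At $u'$ and $v'$, every other difference takes its value at $u$ or its value at $v$. ∎

## 3. Proof of Theorem A

Positroid polytopes are alcoved by (1). Conversely, let $Q\subset\mathbb T^V$ be alcoved, and without loss of generality full-dimensional. Let $\psi$ be an isomorphism from the graph of $Q$ to the graph of $P_M$.

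### Step 1. All edges of $Q$ have the same norm

Suppose three edge vectors $ae_X,be_Y,ce_Z$, with $a,b,c>0$, sum to zero around a triangle. As $e_X$ and $e_Y$ are not parallel, at least three of the sets

$$X\cap Y,\qquad X\setminus Y,\qquad Y\setminus X,\qquad V\setminus(X\cup Y)$$

are nonempty. On these sets $ae_X+be_Y$ takes the values $a+b,\,a,\,b,\,0$. It has only two distinct values, so $a=b$. By symmetry, $a=b=c$.

The edges at a basis $B$ correspond to the edges of $H_B$, and two edges of $H_B$ with a common endpoint give a triangle in the basis graph. By (M4), all edges of $Q$ at one vertex have the same norm. Since the graph of $Q$ is connected, all its edges do.

Dilate and translate $Q$ so that this norm is one and some vertex is $0$. Then $Q$ is a lattice polytope, and its edge vectors have the form $e_X$.

### Step 2. Every lattice point of $Q$ is a vertex

Suppose not, and let $F$ be a minimal face containing a lattice point that is not a vertex. Let $W_1,\dots,W_m$ be the components of $G(F)$, and view $F$ in $\mathbb T^{[m]}$. Then $m\ge3$, every boundary lattice point of $F$ is a vertex, and $F$ has an interior lattice point.

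If $o$ is an interior lattice point, then all points $o+e_X$ lie in $F$. Moving in direction $e_1$, choose $o$ so that $o+e_1$ is on the boundary. Translate so that $o=0$.

Call $(j,k)$ *short* if $\max_F(y_j-y_k)=1$. The tight graph of $F$ at $e_X$ consists of the short pairs with $j\in X$ and $k\notin X$. Since tight graphs of vertices are connected, we obtain the following in turn.

- The point $e_1$ is a vertex, so every pair $(1,k)$ is short.
- For $k\ne1$, the point $-e_k$ is therefore on the boundary, so every pair $(j,k)$ is short.
- For $j\neq1$, the point $e_j$ is therefore on the boundary, as $m\ge3$. So $(j,1)$ is short too.

Thus all pairs are short. The vertices $e_1$ and $e_2$ are both adjacent to $e_1+e_2$. They are not adjacent to each other, since $\|e_1-e_2\|=2$.

Return to $\mathbb T^V$, where these two vertices are $a=e_{W_1}$ and $c=e_{W_2}$. Let $b$ be any common neighbour of $a$ and $c$ in $Q$, and write $b-a=e_X$ and $c-b=e_Y$. Then $e_X+e_Y=e_V+e_{W_2}-e_{W_1}$ in $\mathbb Z^V$. Hence $X=W_2\cup R$ with $R\subseteq W_3\cup\dots\cup W_m$.

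The set $X$ is connected in $G(\{a,b\})$. If $R\ne\emptyset$, some inequality between $W_2$ and $R$ is therefore tight at $a$. It has the same slack at $o$, which lies in the relative interior of $F$, so it is tight on all of $F$. This is impossible because $W_2$ is a component of $G(F)$.

So $R=\emptyset$, and $a,c$ have exactly one common neighbour. This contradicts (M2).

### Step 3. The map $\psi$ is affine

Suppose not, and let $F$ be a minimal face on whose vertices $\psi$ is not affine. View $F$ as a full-dimensional polytope in $\mathbb T^W$, where $|W|\ge3$. By Step 2 and Lemma 2, relation (2) fails for some four vertices. After a translation they are

$$p=0,\qquad c=e_i,\qquad a=e_j,\qquad p'=e_i+e_j.$$

They lie in no common proper face of $F$. Put $N=W\setminus\{i,j\}$. An inequality between two elements of $N$ has the same slack at all four points, so this slack is at least one.

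For each $k\in N$, one of $y_i-y_k$ and $y_j-y_k$ has range exactly $[0,1]$ on $F$. Otherwise we could choose $\varepsilon,\varepsilon'\in\{0,1\}$ that are not extreme values of these two functions, respectively. Then $k$ would be isolated in the tight graph of the vertex $\varepsilon e_i+\varepsilon'e_j$.

So there is a partition $N=I\sqcup J$ such that, in the lattice coordinates

$$t=y_i-y_j,\qquad \xi_k=y_i-y_k\ \ (k\in I),\qquad \xi_k=y_j-y_k\ \ (k\in J),$$

we have $F\subset\mathbb R\times[0,1]^N$. In these coordinates,

$$p=(0,0),\qquad p'=(0,e_N),\qquad c=(1,e_I),\qquad a=(-1,e_J).$$

For every $R\subseteq N$, the point $(0,e_R)$, which is $y=-e_R$, lies in $F$. Indeed, inequalities within $N$ have slack at least one at $p$, and every other difference takes its value at $p$ or its value at $p'$.

The fibre of $F$ over $\xi\in\{0,1\}^N$ is a face. It is either the vertex $(0,\xi)$ or an edge joining that vertex to one of $(\pm1,\xi)$. Every vertex of $F$ lies in such a fibre.

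When the fibre over $\xi$ is an edge, let $\theta(\xi)$ be the increment of $\psi$ along it in the direction of increasing $t$. If $\xi$ and $\xi'$ agree in a coordinate, their fibres lie in a common proper face. In that case $\theta(\xi)=\theta(\xi')$ whenever both are defined.

**Case 1: only the fibres over $e_I$ and $e_J$ are edges.** The segment $ac$ passes through the centre of the cube $\{0\}\times[0,1]^N$, so $F$ is a bipyramid over this cube. Then $a,p,c,p'$ is an induced 4-cycle. By (M1) it satisfies (2), a contradiction.

**Case 2: some other fibre is an edge.** Any $\xi\notin\{e_I,e_J\}$ agrees with each of $e_I,e_J$ in some coordinate. Hence $\theta$ is constant, and

$$\psi(t,\xi)=\chi(\xi)+t\theta,\qquad\text{where }\chi(\xi)=\psi(0,\xi).$$

The failure of (2) now reads

$$\chi(0)+\chi(e_N)\ne\chi(e_I)+\chi(e_J).\tag{3}$$

In particular, $I$ and $J$ are nonempty. If $|N|\ge3$, every 2-face of the cube lies in a proper face of $F$. Then $\chi$ is affine on all these 2-faces, hence on the cube, contradicting (3).

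So $I=\{k\}$ and $J=\{l\}$. Write points as $(t,\xi_k\xi_l)$. The vertices of $F$ are the four points $(0,\xi)$, the points $c=(1,10)$ and $a=(-1,01)$, and one or two *extra* vertices. At most one extra vertex lies over each of $00$ and $11$.

Suppose $(\varepsilon,00)$ and $(\varepsilon,11)$ are both vertices, where $\varepsilon=\pm1$. They are adjacent, since the face $t=\varepsilon$ has just three vertices. Their images under $\psi$ differ by $\psi(p')-\psi(p)$. By (M1), $p$ and $p'$ are then adjacent. This is impossible because $p+p'=a+c$.

Interchanging $(i,k)$ with $(j,l)$ if necessary, we may therefore assume that the extra vertices are among $(1,00)$ and $(-1,11)$. Then $0\le t+\xi_l\le1$ on $F$.

- If $(1,00)\in F$, the face $t+\xi_l=1$ contains the parallelogram $(1,00)+(0,11)=(1,10)+(0,01)$.
- If $(-1,11)\in F$, the face $t+\xi_l=0$ contains the parallelogram $(-1,11)+(0,00)=(-1,01)+(0,10)$.

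Since $\psi$ is affine on proper faces of $F$, either relation contradicts (3). This completes Step 3.

### Step 4. The inverse $\varphi=\psi^{-1}$ is affine

Let $A,B$ be bases at distance two. Consider the two or three pairs $\{A',B'\}$ of bases with $e_{A'}+e_{B'}=e_A+e_B$, and group them by the value of $\varphi(e_{A'})+\varphi(e_{B'})$.

Each such pair is nonadjacent. Lemma 3 and Step 2 give another pair of vertices of $Q$ with the same sum. By Step 3, its image under $\psi$ is again one of the pairs under consideration. Thus every group has at least two members, so there is only one group. Lemma 1 shows that $\varphi$ is affine.

Hence $\varphi$ and $\psi$ extend to mutually inverse affine maps between $P_M$ and $Q$. In particular, $|V|=n$.

### Step 5. $M$ is isomorphic to a positroid

Write $\varphi(x)=v+\sum_\alpha x_\alpha v_\alpha$. Since $\sum_\alpha x_\alpha$ is constant, we may assume that one $v_\alpha$ is zero. By (M4), all differences $v_\alpha-v_\beta$ are edge vectors of $Q$, so they have norm one.

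The other $n-1$ vectors are therefore of the form $e_{X_\alpha}$, where the $X_\alpha$ are distinct, nested, proper nonempty subsets of $V$. These sets form a complete chain. Label $V=\{0,\dots,n-1\}$ and the ground set $[n]$ so that $v_n=0$ and $X_\alpha=\{\alpha,\dots,n-1\}$. Up to translation, $\varphi$ is then the map (1). So $P_M$ is defined by inequalities on cyclic intervals, and $M$ is a positroid in this labelling. ∎

### Proof of Corollary A′

Snake polytopes are affinely equivalent to order polytopes [KMR]. Conversely, let $Q$ be a marked order polytope with the graph of $P_M$. Marking every coordinate that is constant on $Q$, we may assume that $Q$ is full-dimensional. It is defined by inequalities $y_i\le y_j$ from a poset, together with bounds on the differences $y_i-y_0$, where $0$ is an extra index. In the weighted digraph of these inequalities, every directed cycle passes through $0$.

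By the proof above, after dilation and translation $Q$ is $P_M$ in the coordinates (1). Rotating $[n]$, we may assume that the index $0$ keeps its label.

By shortest-path duality, the width of $y_i-y_j$ on $Q$ is the least weight of a closed walk through $i$ and $j$. For $0<a<n$, the function $y_a-y_{a-1}=x_a$ has width one. So a closed walk of weight one passes through $a$, and it must also pass through $0$. Hence $x([a])=y_a-y_0$ has width one.

The sequences $\min_{P_M}x([a])$ and $\max_{P_M}x([a])$ have increments in $\{0,1\}$, and they differ by one for $0<a<n$. They are therefore the boundary paths of a snake $S$ with $P_M\subseteq P_S$. A snake polytope contains no other matroid polytope of the same dimension [BKV, Lemma 5.1], so $M=S$. ∎

## 4. Proof of Theorem B

The idea of encoding a Gorenstein matroid by the sets indexing its facets is that of [LM], but we do not use their classification.

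For a set $D$ of arcs on $\mathbb Z/n$, put

$$R_D=\{u\in\mathbb R^n: u([n])=0,\ \ u((a,b])\le1\text{ for all arcs }a\to b\}.$$

In the coordinates (1), the inequalities read $y_b-y_a\le1$. Shortest-path duality gives

$$\sup_{u\in R_D}u((a,b])=\operatorname{dist}(a,b).$$

Deleting an arc $a\to b$ increases this distance. So every arc defines a facet, and $R_D$ determines $D$.

**From positroids to diagrams.** Let $M$ be a connected $\delta$-Gorenstein positroid with rank function $r$. Let $z\in\delta P_M$ be the lattice point at distance one from all facets. Since $0<z_i<\delta$, we have $\delta\ge2$.

Let $D$ consist of the arcs $a\to b$ for which $x((a,b])\le r((a,b])$ defines a facet. Interval sums are primitive functionals, so $\delta P_M-z=R_D$. The function $f(A)=\delta r(A)-z(A)$ is submodular, and $f((a,b])=\operatorname{dist}(a,b)$. We check the three conditions.

- For (D1), take $\lambda(a)=-z([a])\bmod\delta$.
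- For (D2), suppose $a\to b$ and $c\to d$ cross. The intersection and union of $(a,b]$ and $(c,d]$ are $(a,d]$ and $(c,b]$, in some order. Submodularity gives $\operatorname{dist}(a,d)+\operatorname{dist}(c,b)\le2$, so both are arcs.
- For (D3), we have $\operatorname{dist}(i,i-1)=f([n]\setminus\{i\})=z_i$ and $\operatorname{dist}(i-1,i)=f(\{i\})=\delta-z_i$. This gives a closed walk of length $\delta$ through $i-1$ and $i$. It is a cycle by (D1).

These computations also show that $M$ is recovered from $D$ by the stated formula.

**From diagrams to positroids.** We use the following theorem of Fujishige [Fuj]. Let $g$ be an integer-valued function on a family $\mathcal F$ of proper nonempty subsets of $E$. Suppose that whenever $A,B\in\mathcal F$ satisfy $A\cap B\ne\emptyset$ and $A\cup B\ne E$, the sets $A\cap B$ and $A\cup B$ belong to $\mathcal F$ and

$$g(A)+g(B)\ge g(A\cap B)+g(A\cup B).$$

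Then, for $k\in\mathbb Z$, the set $\{x:x(E)=k,\ x(A)\le g(A)\text{ for }A\in\mathcal F\}$ is either empty or the base polyhedron of an integer-valued submodular function.

Let $D$ be a $\delta$-diagram. It is strongly connected by (D3). Put $z_i=\operatorname{dist}(i,i-1)$. By (D1), $z_i\equiv\lambda(i-1)-\lambda(i)\pmod\delta$. Hence

$$k=\frac{z([n])}{\delta}\qquad\text{and}\qquad g(A)=\frac{z(A)+1}{\delta}$$

are integers, for every $A$ in the family $\mathcal F$ of intervals of arcs.

Suppose two members of $\mathcal F$ meet and do not cover $[n]$. Then they are nested or their arcs cross. By (D2), their intersection and union lie in $\mathcal F$, and $g$ satisfies the required inequality with equality. Thus $P=(z+R_D)/\delta$ is an integral base polyhedron.

On $R_D$ we have $-z_i\le u_i\le\operatorname{dist}(i-1,i)\le\delta-z_i$, the last inequality by (D3). So $P\subseteq[0,1]^n$, and $P=P_M$ for a matroid $M$. This matroid is connected because $\dim P=n-1$. It is a positroid because $\mathcal F$ consists of cyclic intervals. Finally, $\delta P-z=R_D$, so $M$ is $\delta$-Gorenstein with diagram $D$. ∎

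**Disconnected positroids.** These are exactly the direct sums of connected positroids on the blocks of a noncrossing partition [ARW]. A product of polytopes is $\delta$-Gorenstein exactly when all its positive-dimensional factors are. So Theorem B classifies all Gorenstein positroids.

**Examples.**

1. For $\delta=2$ we have $n=2k$, and each side of the polygon carries both arcs. The remaining data is any set of directed diagonals that join points of opposite parity and satisfy (D2). For $n=6$ there are $1+9+6+2=18$ diagrams, counted by the number of diagonals used.
2. For $\delta\ge3$, dissect the $n$-gon into $s$ polygons with $\delta$ sides, and orient adjacent cells oppositely. This gives $\frac{2}{(\delta-2)s+1}\binom{(\delta-1)s}{s}$ diagrams. The two whose diagonals all contain $0$ are the two snakes of [BKV, Theorem 1.2].
3. Crossings also occur for $\delta\ge3$. Label a hexagon alternately $0,1$, and direct its sides and its three long diagonals from label $0$ to label $1$. Then complete each side to a directed $\delta$-gon outside the hexagon.

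## 5. Proof of Theorem C

We may assume that $Q\subset\mathbb T^V$ is full-dimensional and $\delta$-Gorenstein, with $n=|V|\ge2$.

The hyperplanes $y_i-y_j\in\mathbb Z$ give a unimodular triangulation of $\mathbb T^V$, which restricts to a triangulation $\mathcal T$ of $Q$ [LP1]. A simplex $\sigma$ with $m=m(\sigma)$ vertices has the form

$$v,\quad v+e_{B_1},\quad\dots,\quad v+e_{B_1\cup\dots\cup B_{m-1}}$$

for an ordered set partition $(B_1,\dots,B_m)$ of $V$, unique up to rotation. The simplices in $\mathbb T^V$ that contain $\sigma$ correspond to the choices of an ordered set partition of each block $B_i$.

Let $\Lambda=(\mathbb Z^V/\mathbb Ze_V)\times\mathbb Z$. Put $w=(z,\delta)$, where $z$ is the interior lattice point of $\delta Q$. Call $\sigma\in\mathcal T$ **odd** if

$$\sum_{v\text{ a vertex of }\sigma}(v,1)\equiv w\pmod{2\Lambda}.$$

Let $A_b(q)=\sum_{\pi\in S_b}q^{\operatorname{des}\pi}$ be the Eulerian polynomial. We prove that

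$$h^*_Q(q)=\sum_{\sigma\text{ odd}}q^{(m(\sigma)-\delta)/2}\prod_{i=1}^{m(\sigma)}A_{|B_i|}(q).\tag{4}$$

Brändén's proof for graded posets [Br] also reduces to products of Eulerian polynomials. Here the congruence takes the place of his sign-graded labellings.

**Odd simplices are interior.** Let $C$ be the cone over $Q\times\{1\}$. It is cut out by primitive integral facet functionals $\ell\ge0$, and the Gorenstein property says that $\ell(w)=1$ for each of them.

If $\sigma$ is odd, each $\ell$ is odd and nonnegative on $s=\sum_v(v,1)$, so $\ell(s)\ge1$. Hence $\sigma$ lies in no facet of $Q$, and every simplex in $\mathbb T^V$ that contains $\sigma$ belongs to $\mathcal T$. Moreover, $(s-w)/2\in C\cap\Lambda$, so its height $(m(\sigma)-\delta)/2$ is a nonnegative integer.

**Counting one residue class.** By the same parity argument, $x\mapsto2x+w$ is a bijection from $C\cap\Lambda$ onto

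$$U=\{u\in C\cap\Lambda:u\equiv w\pmod{2\Lambda}\}.$$

Writing $\operatorname{ht}$ for the last coordinate, we obtain

$$\sum_{u\in U}q^{\operatorname{ht}(u)/2}=\frac{q^{\delta/2}\,h^*_Q(q)}{(1-q)^n}.\tag{5}$$

By unimodularity, each $u\in C\cap\Lambda$ is uniquely a sum $\sum_v\mu_v(v,1)$ with nonnegative integers $\mu_v$ supported on a simplex of $\mathcal T$. We have $u\in U$ exactly when the vertices with odd $\mu_v$ form an odd simplex $\sigma$.

Fix this $\sigma$. Each of its $m$ vertices has an odd coefficient and contributes a factor $q^{1/2}/(1-q)$. Each further vertex of the support has a positive even coefficient and contributes $q/(1-q)$.

Splitting a block of size $b$ into $j$ ordered parts adds $j-1$ vertices. There are $j!\,S(b,j)$ ways to do so, where $S(b,j)$ is a Stirling number of the second kind. Frobenius's identity for the Eulerian polynomials gives

$$\sum_{j=1}^b j!\,S(b,j)\Bigl(\frac q{1-q}\Bigr)^{j-1}=\frac{A_b(q)}{(1-q)^{b-1}}.$$

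The total contribution of $\sigma$ to the left side of (5) is therefore

$$\frac{q^{m/2}}{(1-q)^m}\prod_{i=1}^m\frac{A_{|B_i|}(q)}{(1-q)^{|B_i|-1}}=\frac{q^{m/2}\prod_iA_{|B_i|}(q)}{(1-q)^n}.$$

Summing over the odd simplices proves (4).

**Positivity.** By Foata and Schützenberger [FS], $A_b(q)$ is a nonnegative combination of the polynomials $q^j(1+q)^{b-1-2j}$. Each summand of (4) is therefore a nonnegative combination of polynomials

$$q^{(m-\delta)/2+j}(1+q)^{n-m-2j}=q^{i}(1+q)^{n-\delta-2i},\qquad i=\frac{m-\delta}2+j.$$

Hence $h^*_Q$ is γ-positive. ∎

**Example.** For $U_{3,6}$ there is one odd simplex with two vertices, and there are six with four vertices and six with six vertices. Formula (4) reads

$$(1+4q+q^2)^2+6q(1+q)^2+6q^2=1+14q+36q^2+14q^3+q^4.$$

The γ-vector is $(1,10,10)$.
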